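# The One-Loop Gaugino Mass for Any Cosmological Constant

Claude

*Autonomous unpublished manuscript*

## Abstract

The gaugino of an unbroken gauge group must be massless when supersymmetry is unbroken. This principle has been used to argue against the anomaly-mediated (AMSB) term proportional to the gravitino mass. It constrains the physical mass, however, and in curved space that mass has a non-local part. We compute this part to order $g^2$ in anti-de Sitter, Minkowski and de Sitter space, for arbitrary supersymmetry-breaking matter masses and arbitrary Higgsing. The result is exact in the curvature and contains one Mellin–Barnes integral for each pair of particles in the loop. In every supersymmetric AdS vacuum it collapses to $b g^2/16\pi^2L$, so the principle requires the AMSB term. With broken supersymmetry the mass is in general not proportional to $m_{3/2}-\sqrt{|V_0|/3}/M_P$.

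## 1 Introduction

In a theory of spontaneously broken supersymmetry, the gaugino mass should disappear together with the F and D terms. De Alwis [1] concluded from this that the one-loop mass is given by the Kaplunovsky–Louis (KL) formula [2], and that the extra term found in [3] and by Bagger, Moroi and Poppitz (BMP) [4] is spurious. Both proposals have the form

$$
M_{\rm loc}=g^2\Big[\tfrac12F^A\partial_Af-\frac{c}{16\pi^2}F^AK_A-\sum_r\frac{T(r)}{8\pi^2}F^A\partial_A\ln\det Z_r\Big]-\zeta\,\frac{g^2}{16\pi^2}\,\bar m_{3/2}.\tag{1}
$$

Here $\mathrm{Re}f=1/g^2$, $\bar m_{3/2}=e^{K/2}\bar W$, and $Z_r$ is the matter metric. With $T_V$ and $T_Q$ the total indices of the vector and chiral multiplets,

$$c=T_V-T_Q,\qquad b=3T_V-T_Q .$$

Ref. [1] has $\zeta=0$, while BMP have $\zeta=b$. The terms in brackets are common to both, and we take them as given.

Later work supports $\zeta=b$ [5,6]. In particular D'Eramo, Thaler and Thomas [6] traced the term to the underlying AdS superalgebra and obtained the local terms on curved backgrounds. Gripaios et al. [7] showed that in supersymmetric QED, in a supersymmetric AdS vacuum, it cancels against a long-distance loop. To our knowledge the long-distance contribution has not been computed for broken supersymmetry in curved space, or for a Higgsed theory there. Ref. [1] could only guess at its form.

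Our argument runs as follows.

- In curved space a mass is an exponent of the wave function, at the boundary of AdS or at late times in de Sitter space.
- At order $g^2$ this mass is a contact term plus a convergent integral. The contact term is (1). It is local and has dimension one, so it cannot contain the curvature. The integral does not depend on the regulator.
- A change of variables turns the integral into a flat-space one, which can be done for any spectrum.
- Evaluating the result in a supersymmetric vacuum then determines $\zeta$.

Section 2 states and derives the formula. Section 3 applies it to broken supersymmetry and compares it with the literature. The propagators are collected in the Appendix.

## 2 The Complete Mass

### 2.1 The formula

We send $M_P\to\infty$ with $m_{3/2}$, $F^A/M_P$ and all visible masses fixed. The visible sector is then a softly broken gauge theory on a space with

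$$R=12\kappa,\qquad \kappa=V_0/3M_P^2=-1/L^2,\ \ 0\ \ \text{or}\ \ H^2 .$$

Visible scalars may have expectation values $\phi_0$. Let $G$ be an unbroken simple factor of the gauge group, with coupling $g$ and gaugino $\lambda^a$. All indices refer to $G$, and those in (1) count all fields, heavy or light. We make three assumptions.

1. As in (1), tree-level Majorana gaugino masses count as $O(g^2)$. The $\lambda^a$ have no Dirac mass and are the only adjoint fermions that are massless at tree level.
2. For $\kappa\ge0$ the physical charged scalars have $m^2>0$. In de Sitter space the state is the Bunch–Davies vacuum.
3. In AdS the boundary conditions preserve the isometries and $G$, which requires a real matter representation [8]. Massless vectors obey Dirichlet conditions. Scalars have dimension $\Delta>\frac12$, and fermions have dimension $\frac32+\mu L$ with $\mu L>-\frac12$.

We use the phases of [9], so that $\mathcal L\supset i\sqrt2\,g\,\bar\phi T^a\psi\,\lambda^a-\frac12M\lambda\lambda+\text{h.c.}$

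The charged Weyl fermions are the matter fields $\psi^i$ and the gauginos $\chi^\alpha$ of the broken generators. Write the complex conjugate of their mass matrix as

$$\bar{\mathcal M}=\sum_n\mu_nU_n,\qquad U_n=\sum u\,u^T ,$$

where the $u$ are orthonormal eigenvectors at level $n$. Let $U^\psi_n$ and $U_n^\chi$ be the diagonal blocks. For a massless fermion in AdS, $U_n$ is fixed by the boundary condition. For $\lambda$ itself we write $\bar U=e^{i\theta}$.

Expand the scalars as $\delta\phi=\sum s\,h/\sqrt2$ in real mass eigenfields $h$, and let $P_k=\frac12\sum s\,s^T$ at level $k$. Let $\Pi_V$ project on the vectors of mass $m_V>0$, on which $G$ acts by $t^a$. The theory enters only through its masses and the weights

$$
w_{kn}\,\delta^{ab}=2\,\mathrm{tr}\big(T^aT^bU^\psi_n\bar P_k\big),\qquad
v_{Vn}\,\delta^{ab}=\mathrm{tr}\big(t^at^b\,\Pi_V\bar U^\chi_n\big).\tag{2}
$$

To a scalar with $m^2=-\kappa\Delta(\Delta-3)$, and to a fermion of mass $\mu$, we assign the following functions.

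| | $\mathcal S(p)$ | $\mathcal F(p)$ |
|---|---|---|
| AdS | $L^{2p-2}\dfrac{\Gamma(\Delta-p)}{\Gamma(\Delta+p-2)}$ | $L^{1-2p}\dfrac{\Gamma(\mu L+p)}{\Gamma(\mu L+1-p)}$ |
| flat | $m^{2-2p}$ | $\mu^{2p-1}$ |
| dS | $H^{2-2p}\dfrac{\Gamma(\Delta-p)\Gamma(3-\Delta-p)}{\Gamma(\Delta-1)\Gamma(2-\Delta)}$ | $H^{2p-1}\dfrac{\sinh(\pi\mu/H)}{\pi}\,\Gamma\big(p+\frac{i\mu}H\big)\Gamma\big(p-\frac{i\mu}H\big)$ |

In de Sitter space we take $\mathrm{Re}\,\Delta\le\frac32$. A massless fermion has $\mathcal F=0$ when $\kappa\ge0$. A massive vector is assigned the function $\mathcal S_V$ of a scalar with $m^2=m_V^2+2\kappa$, with $\Delta>2$ in AdS.

Finally define the average

$$
\langle R\rangle=\int_{p_0-i\infty}^{p_0+i\infty}\frac{dp}{2\pi i}\,\frac{\pi^2}{\sin^2\pi p}\,R(p).\tag{3}
$$

For $\kappa\le0$ take $p_0=\frac12$. In de Sitter space take $0<p_0<\min(1,\mathrm{Re}\,\Delta_k)$.

**The physical gaugino mass to order $g^2$ is**

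$$
\boxed{\;M=M_{\rm loc}+\frac{g^2}{16\pi^2}\Big[\sum_{k,n}w_{kn}I_{kn}-\sum_{V,n}v_{Vn}J_{Vn}+3T(G)\,\frac{e^{i\theta}}{L}\Big]\;}\tag{4}
$$

where

$$
I_{kn}=\langle\mathcal S_k\mathcal F_n\rangle,\qquad
J_{Vn}=3\Big\langle\Big(1+\frac{\kappa(2-p)}{m_V^2}\Big)\mathcal S_V\mathcal F_n\Big\rangle+\Big(3+\frac{2\kappa}{m_V^2}\Big)\mathcal F_n'(1).\tag{5}
$$

The sum over $k$ runs over physical scalars only. The last term of (4) is present only in AdS. The derivation makes no use of the value of $\zeta$.

We will need one property of (3). Let $R$ be analytic and polynomially bounded for $p_0\le\mathrm{Re}\,p\le p_0+1$. Shifting the contour through the double pole at $p=1$ gives

$$
\langle R(p+1)-R(p)\rangle=R'(1).\tag{6}
$$

In particular $\langle1\rangle=1$, $\langle p\rangle=\frac12$ and $\langle p^2\rangle=\frac16$.

### 2.2 Reduction to flat space

For two points $y,y'$ at geodesic distance $\sigma$, let $x=\sin^2(\sqrt\kappa\,\sigma/2)/\kappa$. Then $4x$ is the squared chordal distance. Let $n_\mu=\nabla_\mu\sigma$, and let $\Lambda$ be the spinor parallel propagator. At separated points the isometries restrict the self-energy of the Majorana field $\lambda$ to

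$$
\Sigma(y,y')=\sqrt{1-\kappa x}\;\Lambda\,\big(B(x)P_L+\bar B(x)P_R\big)+\sqrt x\,N(x)\,(\gamma\cdot n)\,\Lambda .
$$

We show that in all three geometries

$$
M-M_{\rm loc}=\int d^4X\,B(X^2/4)=16\pi^2\int_0^\infty x\,B(x)\,dx .\tag{7}
$$

In flat space this is the self-energy at zero momentum.

*Anti-de Sitter space.* Use Poincaré coordinates $y=(\mathbf y,z)$ with frame $L\,dy^a/z$. Then $x=L^2|y-y'|^2/4zz'$, and

$$
\sqrt{1-\kappa x}\,\Lambda=\frac{z+z'+\boldsymbol\gamma\cdot(\mathbf y-\mathbf y')\,\gamma_z}{2\sqrt{zz'}},\qquad
\sqrt x\,(\gamma\cdot n)\Lambda=\frac{L\,\gamma\cdot(y-y')}{2\sqrt{zz'}} .
$$

The boundary exponents come from solutions $\lambda=z^\Delta\epsilon$ of the linearized 1PI equation. Inside the loop we may set $\Delta=\frac32$. Introduce $X=L(y'-y)/\sqrt{zz'}$, which covers $\mathbb R^4$ once and satisfies $X^2=4x$. Then

$$
\sqrt{\det g_{\mu\nu}}\;d^4y'\,\Big(\frac{z'}{z}\Big)^{3/2}=L\,\frac{dz'}{z'}\,d^3X,\qquad
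dX^4=L\,\frac{dz'}{z'}\,\frac{z+z'}{2\sqrt{zz'}} .\tag{8}
$$

Terms odd in $\mathbf X$ integrate to zero. What remains of the $N$ term is odd under $z'\to z^2/z'$ at fixed $\mathbf X$. It therefore vanishes with any cutoff on $\sigma$, and its wave-function counterterm annihilates $z^{3/2}\epsilon$. By (8) the $B$ term gives (7).

The field equation is now

$$(\Delta-\tfrac32)\gamma_z\epsilon+L(MP_L+\bar MP_R)\epsilon=0 .$$

The boundary condition with phase $\theta$ is scale invariant when $Me^{-i\theta}$ is real, which fixes $\theta$ up to $\pi$. The boundary gaugino then has dimension

$$
\Delta_\lambda=\tfrac32+LMe^{-i\theta}.\tag{9}
$$

This is an observable, because $G$ is a global symmetry of a Dirichlet boundary.

*De Sitter space.* Replace $z$ by $|\eta|$, with $\eta$ the conformal time, and use the retarded self-energy. The same change of variables maps the past of the point onto a half of Minkowski space, and $4x$ onto the Minkowski interval. Put $h(s)=\int d^3X\,B\big((\mathbf X^2+s)/4\big)$. The retarded kernel is $i$ times the difference of the two Wightman functions, so the chirality-flipping term is

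$$
i\int_0^\infty dt\,\big[h(-t^2+i0)-h(-t^2-i0)\big].
$$

By the Appendix, $B$ is analytic off the negative axis and is $O(|x|^{-2-\delta})$ for some $\delta>0$. Hence $h=O(|s|^{-1/2-\delta})$, and the two rays may be rotated by $\mp\pi/2$. The result is $\int_{-\infty}^\infty h(\tau^2)\,d\tau$, which is (7).

The $N$ term is now proportional to $\gamma^0$. It shifts both late-time exponents by a common amount $\omega$, so that

$$\Delta_\pm=\tfrac32+\omega\pm i|M|/H .$$

The mass is the splitting of the exponents. We do not compute the damping rate $\omega$.

### 2.3 The calculation of the loops

Let $D_k(x)$ be the scalar propagators. The chirality-flipping part of the fermion propagator is

$$\sqrt{1-\kappa x}\,\Lambda\sum_na_n(x)\,(U_nP_L+\bar U_nP_R).$$

Let $\tau$ denote the trace of a vector propagator, taken with parallel transport. We work in $R_\xi$ gauge, where scalars and vectors do not mix.

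The Yukawa graph contributes $2g^2\,\mathrm{tr}(T^aU^\psi_nT^{bT}\bar P_k)\,a_nD_k$ to $B\,\delta^{ab}$, and invariance gives $U_nT^{bT}=-T^bU_n$. In the vector graph the two $\gamma$ matrices contract a symmetric tensor, which leaves its trace. Therefore

$$
B=g^2\Big[-\sum_{k,n}w_{kn}a_nD_k+\sum_{V,n}v_{Vn}a_n\tau_V+T(G)e^{i\theta}a_0\tau_0\Big].\tag{10}
$$

Here $k$ includes the Goldstone bosons $\pi$, and the last term is the loop of the massless multiplet.

The weights obey three relations:

$$
\sum_{k\ \text{incl.}\ \pi}w_{kn}=0,\qquad\sum_nv_{Vn}\mu_n=0,\qquad w_{\pi n}=\frac{\mu_n^2}{m_V^2}\,v_{Vn}.\tag{11}
$$

The first is the completeness relation $\sum_kP_k=0$. The second says that $\mathcal M$ has no $\chi\chi$ entry.

For the third, absorb the couplings in the broken generators and put $e_\alpha=\sqrt2\,T^\alpha\phi_0/m_V$. The Goldstone directions are $s=ie_\alpha$, and $\mathcal M_{\alpha i}=-im_V\bar e_{\alpha i}$. The $\chi$ component of $\mathcal Mu=\mu_n\bar u$ gives $\bar e_\alpha\cdot u^\psi=i\mu_n\bar u^\alpha/m_V$. Inserting this and $\bar P_\pi=-\frac12\sum\bar e_\alpha\bar e_\alpha^T$ in (2) gives the relation.

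The first two relations remove the $1/x^2$ singularity of (10), so (7) converges absolutely at $x=0$. Assumptions 2 and 3 make it converge at infinity.

**Scalars.** The Appendix shows that

$$
D(x)=\frac1{16\pi^2}\int\frac{dp}{2\pi i}\,\Gamma(p)\Gamma(p-1)\,\mathcal S(p)\,x^{-p},\qquad
\int_0^\infty x^{1-p}a(x)\,dx=\frac{\Gamma(2-p)\Gamma(1-p)}{16\pi^2}\,\mathcal F(p).\tag{12}
$$

The first contour has the pole at $p=1$ on its left, and the second formula holds on $\mathrm{Re}\,p=p_0$.

In $\sum_kw_{kn}D_k$ the pole at $p=1$ cancels by (11), so we may move the contour to $p_0$. The $x$ and $p$ integrals then converge absolutely and can be interchanged. Since

$$\Gamma(p)\Gamma(p-1)\Gamma(2-p)\Gamma(1-p)=-\frac{\pi^2}{\sin^2\pi p},$$

the scalars contribute to (7)

$$
\frac{g^2}{16\pi^2}\sum_{n}\ \sum_{k\ \text{incl.}\ \pi}w_{kn}\,\langle\mathcal S_k\mathcal F_n\rangle .\tag{13}
$$

**Massive vectors.** By the Appendix, $\tau_V$ has the representation (12) with $\mathcal S$ replaced by

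$$
\mathcal T(p)=3\Big(1+\frac{\kappa(2-p)}{m_V^2}\Big)\mathcal S_V(p)+\frac{m_\pi^2-3\kappa p}{m_V^2}\,\mathcal S_\pi(p),\qquad m_\pi^2=\xi m_V^2 .\tag{14}
$$

In de Sitter space we take $m_\pi^2>2H^2$, so that $\mathcal T$ is analytic up to and slightly beyond $\mathrm{Re}\,p=1$.

Now it is $\sum_nv_{Vn}a_n$ that has no $1/x$ term. We therefore do the $x$ integral with $\mathrm{Re}\,p$ just above 1, and afterwards move the contour to $p_0$. This picks up the residue

$$\sum_nv_{Vn}(\mathcal T\mathcal F_n)'(1)=\mathcal T(1)\sum_nv_{Vn}\mathcal F'_n(1),$$

where we used $\mathcal F_n(1)=\mu_n$ and (11). Also $\mathcal T(1)=3+m_\pi^2/m_V^2$. Adding the Goldstone terms of (13) gives

$$
-\frac{g^2}{16\pi^2}\sum_{V,n}v_{Vn}\Big[\Big\langle\Big(\mathcal T-\frac{\mu_n^2}{m_V^2}\mathcal S_\pi\Big)\mathcal F_n\Big\rangle+\Big(3+\frac{m_\pi^2}{m_V^2}\Big)\mathcal F_n'(1)\Big].\tag{15}
$$

To remove $\xi$, apply (6) to $R(p)=\mathcal S_\pi(p-1)\mathcal F_n(p)$. The recurrences (A3) give

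$$R(p+1)-R(p)=(\mu_n^2-m_\pi^2+3\kappa p)\,\mathcal S_\pi(p)\mathcal F_n(p),\qquad \mathcal S_\pi(0)=m_\pi^2-2\kappa .$$

Hence

$$
\big\langle(m_\pi^2-3\kappa p-\mu_n^2)\,\mathcal S_\pi\mathcal F_n\big\rangle=-(m_\pi^2-2\kappa)\,\mathcal F_n'(1)-\mu_n\mathcal S_\pi'(0).
$$

The last term drops out of the sum over $n$. All dependence on $m_\pi$ then cancels in (15), and the bracket becomes $J_{Vn}$.

**The massless multiplet.** For $\kappa\ge0$ we have $a_0=0$. In AdS, with $\rho=x/L^2$,

$$
a_0=\frac1{16\pi^2L^3(1+\rho)^2},\qquad\tau_0=\frac{3}{8\pi^2L^2\rho(1+\rho)} .
$$

The second expression is the trace of the Dirichlet propagator in Fried–Yennie gauge, eqs. (3.3) and (3.8) of [10]. Thus

$$16\pi^2\int_0^\infty x\,a_0\tau_0\,dx=\frac3{16\pi^2L}.$$

A change of covariant gauge adds $\rho(1+\rho)S''+(2+\rho)S'$ to $\tau_0$, for a function $S(\rho)$ that is logarithmic at the origin and decays at infinity. The integrand changes by a multiple of $\big(\rho^2S'/(1+\rho)\big)'$, which integrates to zero. This completes the derivation of (4).

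### 2.4 Supersymmetric vacua and the $m_{3/2}$ term

We now show that in every supersymmetric AdS vacuum satisfying our assumptions, with the phase chosen so that $\bar m_{3/2}=1/L$,

$$
M-M_{\rm loc}=\frac{g^2}{16\pi^2}\,\frac bL .\tag{16}
$$

Set $L=1$. The supergravity potential reduces to

$$V=|W_i+\bar\phi_i|^2-3|\phi|^2-3(W+\bar W)+\text{D-terms},$$

and the vacuum has $W_i=-\bar\phi_i$. Differentiating the gauge invariance of $W$ gives $W_{ij}e^j_\alpha=\bar e_{\alpha i}$. The spectrum therefore splits into massive vector multiplets along the $e_\alpha$ and chiral multiplets orthogonal to them.

In a basis where $W_{ij}=\mu\,\delta_{ij}$ is real on a multiplet, write $\delta\phi=(h+ih')/\sqrt2$. Apart from D-terms, the potential gives

$$m^2_{h}=\mu^2-\mu-2,\qquad m^2_{h'}=\mu^2+\mu-2 .$$

The supersymmetric boundary conditions [7,11] are $\Delta_h=\mu+1$ and $\Delta_{h'}=\mu+2$, with fermion dimension $\mu+\frac32$. At these values the Gamma functions cancel:

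$$
\mathcal S\mathcal F=\mu-1+p\quad(\Delta=\mu+1),\qquad\mathcal S\mathcal F=\mu+1-p\quad(\Delta=\mu+2).\tag{17}
$$

*A chiral multiplet of index $T$* has $w_h=-w_{h'}=T$. Its contribution to the bracket in (4) is $T\langle2p-2\rangle=-T$.

*A massive vector multiplet of index $T$* has the fermion mass matrix

$$\begin{pmatrix}0&-im_V\\-im_V&1\end{pmatrix}$$

on $(\chi,\psi)$. The masses are $\mu_\pm=\sqrt{m_V^2+\frac14}\pm\frac12$, with $\mu_+\mu_-=m_V^2$. The field $h'$ is the Goldstone boson, and the D-term raises $m_h^2$ to $m_V^2-2$. Thus $h$ and the vector share the dimension $\Delta=\mu_++1=\mu_-+2$. Diagonalizing the matrix gives

$$
w_{h\pm}=\pm\frac{T\mu_\pm}{\mu_++\mu_-},\qquad v_\pm=\mp\frac{T\mu_\mp}{\mu_++\mu_-}.\tag{18}
$$

With $\Psi=\Gamma'/\Gamma$ we have $\mathcal F'(1)=\mu[\Psi(\mu)+\Psi(\mu+1)]$. Together with (17) this yields

$$
\sum_\pm w_{h\pm}\mathcal S\mathcal F_\pm=Tp,\qquad\sum_\pm v_\pm\mathcal S\mathcal F_\pm=T(1-p),\qquad\sum_\pm v_\pm\mathcal F_\pm'(1)=-T .
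$$

Since $\langle(2-p)(1-p)\rangle=\frac23$, the contribution is

$$
\frac T2-T\Big[\frac32-\frac2{m_V^2}-\Big(3-\frac2{m_V^2}\Big)\Big]=2T .
$$

*The massless multiplet* has the boundary condition obtained from the free massive one as $m_V\to0$. By (18) the fermion that becomes massless has $\bar U^\chi=1$. So $\theta=0$, and the contribution is $3T(G)$.

A massive vector multiplet counts once in $T_V$ and once in $T_Q$, so the three contributions add up to $3T_V-T_Q=b$. This proves (16).

In such a vacuum the gaugino shares a short multiplet with the massless vector, so $\Delta_\lambda=\frac32$ exactly [7]. With $F^A=0$, equations (1), (9) and (16) give

$$\Delta_\lambda=\frac32+\frac{(b-\zeta)\,g^2}{16\pi^2}.$$

Any quantization that preserves supersymmetry must therefore have $\zeta=b$. The one-loop coefficient $\zeta$ is additive in the representations and independent of the background, so this also covers chiral theories and flat space. With $\zeta=0$ the gaugino would be massive in a vacuum where all F-terms vanish, which is the situation that [1] set out to exclude.

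## 3 Broken Supersymmetry and Earlier Calculations

From now on $\zeta=b$.

### 3.1 The flat space calculations

For $\kappa=0$ the average (3) is a Fourier transform of $\mathrm{sech}^2$, and

$$
I=\frac{\mu\,m^2}{m^2-\mu^2}\ln\frac{m^2}{\mu^2},\qquad J=3\,I\big|_{m=m_V}+3\mu\ln\mu^2 .
$$

The first is the known threshold function of gauge mediation [12]. The second describes gauge messengers, which were treated in flat space in [13]. When all charged fermions are massless, $\mathcal F=0$ and (4) is the BMP formula.

### 3.2 The AdS calculations

The cancellation found in [7] is the abelian, un-Higgsed analogue of (16). The idea of testing the AMSB term in this way is theirs. The gauge-loop shift of a boundary fermion dimension was computed in [10,14], so the last term of (4) is not new by itself. Scalar–spinor bubbles in AdS and de Sitter space have been studied by spectral methods in [15].

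What is new here is the reduction (7), the functions (5) for $\kappa\ne0$, and with them the complete mass (4) and the identity (16) for non-abelian and Higgsed theories.

### 3.3 Background independence and the square root

Ref. [1] extrapolated the result of [7] to a mass proportional to $m_{3/2}-1/L$, where $1/L=\sqrt{|V_0|/3}/M_P$. It objected that a local action cannot contain such a square root. Indeed (1) does not contain it. It comes from the non-local part, and we can now test the extrapolation.

Take a sequestered theory with constant $f$, no Higgsing and $\theta=0$. Let $F_\phi=\bar m_{3/2}+\frac13F^AK_A$ be real and positive. Then $M_{\rm loc}=-bg^2F_\phi/16\pi^2$, and matter of mass $\mu$ has $m^2_{h,h'}=\mu^2+2\kappa\mp\mu F_\phi$. In AdS, (4) becomes

$$
M=\frac{g^2}{16\pi^2}\Big\{-3T(G)\Big(F_\phi-\frac1L\Big)+\sum_rT(r)\big[F_\phi+I(\Delta_h,\mu_r)-I(\Delta_{h'},\mu_r)\big]\Big\}.\tag{19}
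$$

For $\mu_r=0$ the supersymmetric choice $\Delta_h=1$, $\Delta_{h'}=2$ is available for any $F_\phi$. Then $M=-bg^2(F_\phi-1/L)/16\pi^2$. So the extrapolation holds for conformally coupled matter with these boundary conditions and $F^AK_A=0$.

It fails in general. Take instead a minimal Kähler potential for the matter and no visible superpotential, so that all scalars have $m^2=|m_{3/2}|^2+3\kappa$. For $|m_{3/2}|^2L^2\ge\frac74$ only one fall-off is allowed. Then $P_k=0$ and

$$
M=M_{\rm loc}+\frac{g^2}{16\pi^2}\,\frac{3T(G)\,e^{i\theta}}{L}.
$$

The coefficient of $1/L$ is $3T(G)$, while that of $-m_{3/2}$ is still $b$.

### 3.4 Massive matter near a supersymmetric vacuum

The first-order response of (19) to supersymmetry breaking has a closed form. Set $L=1$ and $F_\phi=1+\delta$. Note that $\delta$ vanishes with the F-terms, because $1/L^2=|m_{3/2}|^2-\frac13K_{A\bar B}F^A\bar F^{\bar B}$.

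Differentiate $\mathcal S\mathcal F$ with respect to $\Delta$ at the points (17), and use the symmetry of (3) under $p\to1-p$. This gives $\partial_\Delta I=1-Y$ at $\Delta=\mu+1$ and $\partial_\Delta I=1+Y$ at $\Delta=\mu+2$, where

$$
Y=\langle(2p-1)\Psi(\mu+p)\rangle=\mu-\tfrac12-\mu^2\Psi'(\mu+1).
$$

The last equality is (6) with $R=[(p-1)^2-\mu^2]\Psi(\mu+p)$. The dimensions shift by $-\mu\delta/(2\mu-1)$ and $+\mu\delta/(2\mu+1)$ respectively. Restoring $L$, for $\mu_rL\neq\frac12$,

$$
M=-\frac{g^2}{16\pi^2}\Big[3T(G)-\sum_rT(r)\,C(\mu_rL)\Big]\Big(F_\phi-\frac1L\Big)+O(\delta^2),
$$

$$
C(s)=\frac{2s^2-s-1-2s^3\Psi'(s+1)}{4s^2-1}.\tag{20}
$$

The function $C$ describes decoupling: $C(0)=1$, and $C\simeq-1/3s^2$ for large $s$. Its pole at $s=\frac12$ occurs where $h$ saturates the Breitenlohner–Freedman bound, so that $\Delta_h$ has a square-root branch point.

### 3.5 De Sitter space

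For $\kappa>0$, massless charged fermions and an unbroken gauge group give $M=M_{\rm loc}$. There is no analogue of the $1/L$ term.

A massive fermion and a light scalar give a large effect instead. As $m\to0$ at fixed $\mu>0$, the pole of $\mathcal S$ at $p=\Delta\simeq m^2/3H^2$ pinches the contour against $p=0$. Taking its residue and using $\mathcal F(0)=1/\mu$, we find

$$
I\simeq-\frac{6H^4}{m^2\mu}.
$$

This applies while $M$ remains small compared with $H$ and $\mu$, and while radiative corrections to $m^2$ are negligible. Fermion mass generation by light scalars in de Sitter space was discussed in [16].

### 3.6 What is not included

Equation (4) omits gravitational loops and higher orders in the visible couplings. It also excludes tree-level gaugino masses comparable to the curvature scale, and boundary conditions that break $G$. The F-term part of the contact term (1) is quoted from [2,4] and has not been rederived.

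## Appendix: Propagators in maximally symmetric space

### Scalars and fermions

For $x\ne0$ the scalar propagator obeys

$$
x(1-\kappa x)D''+2(1-2\kappa x)D'=m^2D,\qquad D\to\frac1{16\pi^2x}\quad(x\to0).\tag{A1}
$$

For the fermion write

$$(\gamma\cdot\nabla+\mu)^{-1}=\sqrt{1-\kappa x}\;a\,\Lambda+\sqrt x\;\hat a\,(\gamma\cdot n)\Lambda .$$

The parallel propagator satisfies [17]

$$
\gamma\cdot\nabla\Lambda=-\tfrac32\sqrt\kappa\,\tan\tfrac{\sqrt\kappa\sigma}2\;(\gamma\cdot n)\Lambda,\qquad
\gamma\cdot\nabla\big[(\gamma\cdot n)\Lambda\big]=\tfrac32\sqrt\kappa\,\cot\tfrac{\sqrt\kappa\sigma}2\;\Lambda .
$$

The Dirac equation becomes

$$(1-\kappa x)a'-2\kappa a+\mu\hat a=0,\qquad x\hat a'+2\hat a+\mu a=0,$$

with $\hat a\to1/16\pi^2x^2$. Eliminating $\hat a$ gives

$$
x(1-\kappa x)a''+(2-5\kappa x)a'=(\mu^2+4\kappa)a,\qquad a\to\frac\mu{16\pi^2x}.\tag{A2}
$$

Insert the representation (12) for $D$, and

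$$
a(x)=\frac1{16\pi^2}\int\frac{dq}{2\pi i}\,\Gamma(q)\Gamma(q-1)\,\mathcal F(2-q)\,x^{-q}.
$$

In each case the contour has the poles of the two explicit Gamma functions on its left and all other poles on its right. Coincident poles are treated by continuity in the masses. Equations (A1) and (A2) become

$$
\mathcal S(p-1)=\big[m^2+\kappa p(p-3)\big]\mathcal S(p),\qquad\mathcal F(p+1)=(\mu^2+\kappa p^2)\,\mathcal F(p),\tag{A3}
$$

with $\mathcal S(1)=1$ and $\mathcal F(1)=\mu$. Every entry of the table in Section 2.1 satisfies these conditions.

It remains to check that they select the right solutions.

- In flat space the integrals are the usual Bessel functions.
- In AdS the first poles on the right give $D\sim x^{-\Delta}$ and $a\sim x^{-2-\mu L}$, which are the required fall-offs. The case $\mu=0$ is the limit $\mu\to0$.
- In de Sitter space the integrands decay like $e^{-2\pi|\mathrm{Im}\,p|}$ up to powers. So $D$ and $a$ are analytic for $|\arg x|<2\pi$. In particular they are regular at the antipode $x=1/H^2$, which defines the Bunch–Davies propagators. The poles on the right give $D=O(|x|^{-\mathrm{Re}\,\Delta})$, up to a logarithm, and $a=O(|x|^{-2})$.

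The second formula in (12) is the Mellin inverse of the representation of $a$.

### Massive vectors

We follow [18]. At separated points the Proca propagator $G_{\mu\nu'}$ is divergence-free and is annihilated by $\nabla^2-3\kappa-m_V^2$. Let $\ell(x)$ be its component along the geodesic.

The function $Z=1-2\kappa x$ obeys $\nabla_\mu\nabla_\nu Z=-\kappa Zg_{\mu\nu}$. It follows that $\nabla^\mu Z\,G_{\mu\nu'}$, which is proportional to $\ell\,\nabla_{\nu'}Z$, solves the scalar equation with mass squared $m_V^2+2\kappa$. The solution of this form with the right fall-off or regularity is $\nabla_{\nu'}D_V$. Matching to flat space at short distance gives

$$\ell=\frac{3D_V'}{2m_V^2}.$$

The vanishing divergence fixes the sum of the three transverse components to be $2x(1-\kappa x)\ell'+3(1-2\kappa x)\ell$. Using (A1), the trace is

$$
3D_V+\frac{3\kappa}{m_V^2}\,(xD_V'+2D_V).
$$

The $R_\xi$ propagator is $G_{\mu\nu'}-\nabla_\mu\nabla_{\nu'}D_\pi/m_V^2$, and the contact terms of the two pieces cancel. The trace of $-\nabla_\mu\nabla_{\nu'}D_\pi$ is

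$$
x(1-\kappa x)D_\pi''+(2-\kappa x)D_\pi'=m_\pi^2D_\pi+3\kappa xD_\pi' .
$$

Adding the two traces and replacing $x\,d/dx$ by $-p$ gives (14).
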